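\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\git}{/\!\!/}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{d_{\mathrm{el}}}
\newcommand{\dab}{d_{\mathrm{ab}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\CT}{CT}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{thm}[Lemma]{Theorem}
\newtheorem{cor}[Lemma]{Corollary}
\newtheorem{prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}

\title{The number of continuous separating invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quotient of dimension $D$ can always be separated by $2D+1$ invariants. We
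determine when topology forces this bound. Let a compact Lie group $K$ act
faithfully on a real vector space $V$. Then $(2\dim V-\dim V^K)n+1$ continuous
invariants separate the orbits in $V^n$. We prove that this is asymptotically
optimal as $n\to\infty$ if and only if $V^E=V^K$ for some elementary abelian
$2$-subgroup $E$ of $K$.

For $n$-tuples of complex $p\times p$ matrices up to unitary similarity, we show
that the least number of complex-valued continuous separating invariants is
$(2p^2-\odd(p))n+o(n)$, where $\odd(p)$ is the largest odd divisor of $p$. For
simultaneous conjugation by $\GL_p(\C)$, the number is $(2p^2-1)n+o(n)$ if $p$
is a power of $2$, and is smaller by a positive multiple of $n$ otherwise. In
particular, Elmer's lower bound $5n-5$ for polynomial invariants of $2\times2$
matrices can be replaced by $7n-o(n)$, which is asymptotically sharp and holds
for all continuous invariants.
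\end{abstract}

\maketitle

\section{Introduction}

\subsection{Matrix invariants}
Let $\M_p$ be the space of complex $p\times p$ matrices, $p\ge2$. The group
$\GL_p(\C)$ acts on $\M_p^n$ by simultaneous conjugation, and traces of words
generate the algebra of invariants \cite{Procesi}. The points of the quotient
variety
\[X_{p,n}=\M_p^n\git\GL_p(\C)\]
are the closed orbits. Restricting the action to the unitary group gives the
problem of unitary similarity, whose orbit space is $\M_p^n/\mathrm{U}(p)$. In
both cases we ask how many invariants are needed to tell the points of the
quotient apart.

\subsection{Separating invariants}
Following Derksen and Kemper \cite{DK}, a set of polynomial invariants of a
reductive group is called \emph{separating} if it defines an injective map on
the quotient variety. If the quotient has dimension $D$, the least size of such
a set lies between $D$ and $2D+1$ \cite{KK}.

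Elmer \cite{E1} used the connectedness properties of the separating variety to
show that $X_{2,n}$, which has dimension $4n-3$, needs at least $5n-5$
invariants. He later obtained the bound $5n-9$ for $2\times2$ semi-invariants
\cite{E2}, and the bound $(n-1)p^2+p$ for $X_{p,n}$ with $n\ge3$ \cite{E3}.
Dufresne and Jeffries \cite{DJ} gave lower bounds for finite groups by means of
local cohomology.

For real group actions it is common to allow invariants which are not
polynomial. Dym and Gortler \cite{DG} prove a version of the bound $2D+1$ in
this setting. They ask for the optimal number, and in the examples they treat
they expect it to be slightly less than twice the dimension. The following
definition covers the real and complex problems together.

\begin{Def}
For a topological space $X$, let $\eps(X)$ be the least $N$ for which there is
a continuous injection $X\to\R^N$.
\end{Def}

Varieties carry the Euclidean topology. A separating set for a complex quotient
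$X$ therefore has at least $\frac12\eps(X)$ elements. When $X$ is a cone over a
manifold, computing $\eps(X)$ is a classical embedding problem. For the group
$\{\pm1\}$ it concerns real projective spaces, for which strong lower bounds
are due to Astey and Davis \cite{Astey,Davis}. Such obstructions were applied
to quantum tomography in \cite{HMW}. In the other direction, Rees \cite{Rees}
showed that manifolds such as lens spaces of odd order embed in about $3/2$
times their dimension.

\subsection{Statement of results}
Let $K\ne1$ be a compact Lie group, possibly finite, and let $V$ be a faithful
real orthogonal representation of dimension $d$. Put
\[d_0=\dim V^K,\qquad \del=\min_E\dim V^E,\qquad \dab=\min_B\dim V^B,\]
where $E$ runs over the elementary abelian $2$-subgroups of $K$ and $B$ over
its finite abelian $2$-subgroups. Thus $d_0\le\dab\le\del$. Splitting off $V^K$
and projecting generically gives
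\begin{equation}\label{generic}
\eps(V^n/K)\le(2d-d_0)n+1 .
\end{equation}
In all asymptotic statements $K$ and $V$ are fixed and $n\to\infty$. Our first
result decides when \eqref{generic} is sharp.

\begin{thm}\label{dichotomy}
If $\del=d_0$, then $\eps(V^n/K)=(2d-d_0)n+o(n)$. If $\del>d_0$, then there is
$\eta>0$ such that $\eps(V^n/K)\le(2d-d_0-\eta)n$ for all large $n$.
\end{thm}

For example, consider $\mathrm{O}(l)$, $\mathrm{SO}(l)$, $\mathrm{U}(l)$ or
$\mathrm{SU}(l)$, with $l\ge2$, acting on $n$ vectors. The diagonal sign
matrices show that $\del=0$, so asymptotically twice the dimension is needed.
For the circle acting on $\C^2$ with weights $1$ and $2$, fewer invariants
suffice. We also have explicit estimates.

\begin{thm}\label{bounds}
Let $c=\min_{g\ne1}\operatorname{codim}V^g$ and
$b=\min\{\dab-d_0,\ c,\ \frac12(d-d_0)\}$. Then
\[(2d-\del)n-o(n)\ \le\ \eps(V^n/K)\ \le\ (2d-d_0-b)n+o(n).\]
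\end{thm}

For matrices the two estimates agree. Write $\odd(p)$ for the largest odd
divisor of $p$, and $\mathcal{H}_p$ for the space of Hermitian $p\times p$
matrices.

\begin{thm}\label{unitary}
For every $p\ge2$,
\[\eps(\mathcal{H}_p^n/\mathrm{U}(p))=(2p^2-\odd(p))n+o(n).\]
The same formula holds for $\frac12\eps(\M_p^n/\mathrm{U}(p))$.
\end{thm}

\begin{thm}\label{gl}
Let $q\le p$ be a power of $2$. Then
\[(2q^2-1)\lfloor p/q\rfloor^2n-o(n)\ \le\ \tfrac12\eps(X_{p,n})\ \le\
(2p^2-\odd(p))n+o(n).\]
Hence $\frac12\eps(X_{p,n})=(2p^2-1)n+o(n)$ if and only if $p$ is a power of
$2$. For every $p$ we have $\frac12\eps(X_{p,n})\ge(2p^2-9p^{4/3})n-o(n)$.
\end{thm}

The table lists the coefficient of $n$ in these results, counting
complex-valued invariants.

\begin{center}
\begin{tabular}{c|cccc}
$p$ & $\dim X_{p,n}$ & Lower bound, $\GL_p$ & Value, $\mathrm{U}(p)$ &
Bound \eqref{generic}\\ \hline
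2 & 4 & 7 & 7 & 7\\
3 & 9 & 9 & 15 & 17\\
4 & 16 & 31 & 31 & 31\\
6 & 36 & 63 & 69 & 71\\
8 & 64 & 127 & 127 & 127\\
12 & 144 & 279 & 285 & 287
\end{tabular}
\end{center}

The lower bounds apply in particular to polynomial separating sets. The upper
bounds are existence statements for continuous invariants, and we do not claim
that polynomials attain them. We do not determine the leading term of
$\eps(X_{p,n})$ when $p$ is not a power of $2$.

\subsection{Structure of paper}
Section 2 relates $\eps$ to the complement of the separating variety, and
reduces the lower bounds to a Borsuk--Ulam problem for an elementary abelian
group. Section 3 solves that problem. Section 4 proves the upper bounds.
Section 5 treats matrix invariants and semi-invariants.

\section{Compact groups and the separating variety}

Let $W=V\oplus V$ and let $\tau$ exchange the two summands. The group
$\tK=(K\times K)\rtimes\langle\tau\rangle$ acts faithfully on $W$. Let $\sigma$
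be its real one-dimensional representation with kernel $K\times K$. The
\emph{separating variety} is
\[\mathcal{S}=\{(x,y)\in V^n\times V^n: y\in Kx\}\subseteq W^n .\]
Its complement $U$ consists of the points whose stabiliser in $\tK$ lies in
$K\times K$. Hence $\sigma$ defines a line bundle on $Q=U/\tK$. These spaces
are semialgebraic, so each has the homotopy type of a finite complex of no
greater dimension.

Write $\pi^0$ for stable cohomotopy, and let
$\gamma_N\in\pi^0(Q^{-N\sigma})$ be the Euler class of $N\sigma$. It is killed
by a power of $2$, by transfer from the double cover on which $\sigma$ is
trivial.

\begin{prop}\label{weber}
If $dn>2$, $N\ge\frac32dn$ and $\gamma_N=0$, then $\eps(V^n/K)\le N+1$.
\end{prop}

\begin{proof}
On a finite complex of dimension less than $2(N-1)$, a bundle of rank $N$ with
zero cohomotopy Euler class has a nowhere zero section
\cite[Part II, \S4]{CJ}. This applies to $N\sigma$ on $Q$. Let $Y$ be the
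quotient by $K$ of the unit sphere of $V^n$. It is a compact polyhedron with
$2N\ge3(\dim Y+1)$, and the section gives a map
$\{(y,y')\in Y^2:y\ne y'\}\to S^{N-1}$ which is odd under exchange. These are
the hypotheses of the Haefliger--Weber theorem \cite{Weber}, which provides an
embedding $Y\to\R^N$. Finally, $V^n/K$ is the open cone on $Y$.
\end{proof}

For the lower bounds, fix a maximal elementary abelian $2$-subgroup $E$ of $K$,
embedded diagonally in $K\times K$, and put $A=E\times\langle\tau\rangle$. For
$w=(w_1,\dots,w_n)\in W^n$ let
\[\Gamma(w)=\sum_iw_iw_i^{T}\in\operatorname{Sym}^2W .\]
Decompose $\operatorname{Sym}^2W=(\operatorname{Sym}^2W)^A\oplus R$ as an
$A$-module, and let $\Gamma'(w)$ be the component of $\Gamma(w)$ in $R$. Note
that $R^A=0$ and that $R$ does not depend on $n$.

\begin{Lemma}\label{free}
If $w\in W^n$ has trivial stabiliser in $A$ and $\Gamma'(w)=0$, then
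$w\notin\mathcal{S}$.
\end{Lemma}

\begin{proof}
Write $w=(x,y)$. The span $L\subseteq W$ of the $w_i$ is the image of
$\Gamma(w)$, so it is $A$-stable. In particular, the entries of $x$ and those
of $y$ span the same $E$-stable subspace of $V$.

Let $A$ act on the manifold $K$, with $E$ acting by conjugation and $\tau$ by
inversion. By maximality of $E$, the fixed set is $E$. The stabiliser $K_x$ is
$A$-stable. So is $C=\{g:gx=y\}$, because $g\in C$ if and only if $L$ lies in
the graph of $g$.

An element of $K_x\cap E$ fixes $w$, so $K_x\cap E=\{1\}$. If $g\in C\cap E$
then $g\tau$ fixes $w$, so $C\cap E=\emptyset$. When a finite $2$-group acts
smoothly on a compact manifold, the manifold and the fixed set have Euler
characteristics of the same parity. Thus $\chi(K_x)$ is odd and $\chi(C)$ is
even. Since $C$ is either empty or a coset of $K_x$, it is empty.
\end{proof}

Suppose now that $V$ is a unitary representation, and let $G$ be the
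complexification of $K$ and $\mathfrak{k}$ the Lie algebra of $K$. The moment
map $\mu:V^n\to\mathfrak{k}^*$ is given by
$\mu(x)(\xi)=\sum_i\langle\sqrt{-1}\,\xi x_i,x_i\rangle$. By Kempf--Ness theory
\cite{Schwarz}, the natural map
\begin{equation}\label{KN}
\mu^{-1}(0)/K\longrightarrow V^n\git G
\end{equation}
is a homeomorphism.

\begin{cor}\label{reduce}
Suppose that $\eps(V^n/K)\le N$. Then there is an $A$-equivariant continuous
map
\begin{equation}\label{BUmap}
\{w\in W^n:A_w=1\}\longrightarrow(N\sigma\oplus R)\setminus\{0\}.
\end{equation}
The same is true if $V$ is unitary, $\mathfrak{k}^E=0$ and
$\eps(V^n\git G)\le N$.
\end{cor}

\begin{proof}
Let $f:V^n\to\R^N$ be a continuous invariant map which is injective on the
quotient. Send $w=(x,y)$ to $(f(x)-f(y),\Gamma'(w))$. In the first case this
is nowhere zero by Lemma \ref{free}. In the second case, $\Gamma'(w)=0$ implies
that $\mu(x)$ and $\mu(y)$ are $E$-invariant, because they are equivariant
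functions of $\Gamma(w)$. They are therefore zero, and we conclude by
\eqref{KN} and Lemma \ref{free}.
\end{proof}

\section{Lower bounds}

Let $r$ be the rank of $E$, and put $\rho=r+1$ and $D=2d-\dim V^E$. In this
section we prove the following.

\begin{prop}\label{BU}
If $r\ge1$ and a map \eqref{BUmap} exists, then $N\ge Dn-o(n)$.
\end{prop}

Together with Corollary \ref{reduce}, applied to a maximal $E$ with
$\dim V^E=\del$, this gives the lower bound in Theorem \ref{bounds}. (If $r=0$,
then $K$ is finite, $\del=d$, and the bound holds for reasons of dimension.)
With \eqref{generic} it also gives the first half of Theorem \ref{dichotomy}.

Let $\chi_1,\dots,\chi_d$ be the characters of $E$ on $V$. Since $V$ is
faithful, we may assume that $\chi_1,\dots,\chi_r$ form a basis of the
character group. Then $(\chi_1,\dots,\chi_r,\sigma)$ identifies $A$ with the
$2$-torsion of $T=(S^1)^\rho$. We write characters of $T$ as integer linear
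forms in $x_1,\dots,x_\rho$, and put $t=x_\rho$. Lift $\chi_i$ to a form
$\ell_i$ in $x_1,\dots,x_r$ with coefficients in $\{0,1\}$.

Let $\mathcal{L}$ be the list, with repetitions, of all nonzero $\ell_i$ and
all $t-\ell_i$. It has $D$ members, and these restrict to the nontrivial
characters of $A$ on $W\cong V\oplus(V\otimes\sigma)$. It contains $x_j$ and
$t-x_j$ for each $j\le r$. A form has \emph{level} $j$ if it is $x_j$ plus a
combination of $x_1,\dots,x_{j-1}$. Every member of $\mathcal{L}$ has a level.

Put $m=\lfloor n/2\rfloor$. Let $W_j$ be the complex representation of $T$
consisting of $m$ copies of each member of $\mathcal{L}$ of level $j$, and let
\[M=S(W_1)\times\dots\times S(W_\rho)\]
be the product of the unit spheres. One form from each level gives a basis of
the character lattice, so $T$ acts freely on $M$. Moreover, $M$ embeds
$A$-equivariantly in the domain of \eqref{BUmap}.

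\subsection{An ideal membership}
As in \cite{Astey,Davis}, we use an Euler class in a complex oriented theory.
Let $h$ be Morava $E$-theory of height $\rho$ over $\F_2$. It is an even
periodic $E_\infty$ ring spectrum \cite{GH}, and
\[\mathcal{P}=h^0(BT)=\Z_2[[u_1,\dots,u_{\rho-1},x_1,\dots,x_\rho]],\]
where $\Z_2$ denotes the $2$-adic integers. Write $[\ell]\in\mathcal{P}$ for
the Euler class of a character $\ell$. We have $[x_j]=x_j$, and
\begin{equation}\label{leading}
[\ell]\equiv\ell\pmod{(x_1,\dots,x_j)^2}
\qquad\text{if $\ell$ has level $j$.}
\end{equation}
Let $\hat e_j$ be the product of the $[\ell]$ over the members of
$\mathcal{L}$ of level $j$. Put $\hat e=\prod_j\hat e_j$ and
$e=\prod_{\ell\in\mathcal{L}}\ell$.

Let $\mathcal{D}$ be Drinfeld's ring of level $2$ structures on the formal
group of $h$. By \cite[\S4]{Drinfeld}, it is a quotient of
$\mathcal{P}/([2x_1],\dots,[2x_\rho])$, and it is a regular local ring of
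dimension $\rho$ with maximal ideal $(x_1,\dots,x_\rho)$. Over $\mathcal{D}$,
the $2$-series of the formal group is a unit times $\prod_\chi(X-[\chi])$,
where $\chi$ runs over the forms with coefficients in $\{0,1\}$. Comparing
coefficients of $X$ gives
\begin{equation}\label{two}
2=\text{unit}\cdot\prod_{\chi\ne0}[\chi]\qquad\text{in }\mathcal{D}.
\end{equation}

\begin{Lemma}\label{member}
If a map \eqref{BUmap} exists, then
$2^{\dim R}\,t^{\lceil N/2\rceil}\in(\hat e_1^m,\dots,\hat e_\rho^m)\mathcal{D}$.
\end{Lemma}

\begin{proof}
The kernel of the surjection of regular local rings
$\mathcal{P}\to\mathcal{D}$ is generated by $\rho$ elements
$g_1,\dots,g_\rho$. A prime ideal containing all the $\hat e_j$ contains
$x_1$, then $x_2$, and so on. Hence the $\hat e_j^m$ and the $g_j$ together
form a system of parameters of $\mathcal{P}$, and so a regular sequence. By the
Gysin sequences, the $E_\infty$ ring $\mathcal{R}=F((M/T)_+,h)$ has even
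homotopy groups, with
$\pi_0\mathcal{R}=\mathcal{P}/(\hat e_1^m,\dots,\hat e_\rho^m)$. The module
\[\mathcal{Q}=\mathcal{R}/g_1\wedge_{\mathcal{R}}\dots
\wedge_{\mathcal{R}}\mathcal{R}/g_\rho\]
has $\pi_0\mathcal{Q}=\mathcal{D}/(\hat e_1^m,\dots,\hat e_\rho^m)$. It has a
unital product, as does any quotient of an even $E_\infty$ ring by a regular
sequence \cite[V.4]{EKMM}.

The space $M/A$ is the fibre product over $M/T$ of the circle bundles of the
characters $2x_j$. So $F((M/A)_+,h)$ is the smash product over $\mathcal{R}$ of
the modules $\mathcal{R}/[2x_j]$. The unit $\mathcal{R}\to\mathcal{Q}$ extends
over each of these modules. Multiplying the extensions shows that
$\pi_0\mathcal{R}\to\pi_0\mathcal{Q}$ factors through $h^0(M/A)$.

The map \eqref{BUmap} gives a nowhere zero section of the complex bundle
$(\lceil N/2\rceil\sigma\oplus R)\otimes\C$ on $M/A$. Its Euler class therefore
vanishes in $\pi_0\mathcal{Q}$. This class is $t^{\lceil N/2\rceil}$ times
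$\dim R$ factors $[\chi]$ with $\chi\ne0$, and each such factor divides $2$ by
\eqref{two}.
\end{proof}

\subsection{A constant term}
Substitute $x_j=s_js_{j+1}\cdots s_\rho$, and let
\[\mathcal{A}=\Z_2[[s_1,\dots,s_\rho]][(s_1\cdots s_\rho)^{-1}].\]
We regard elements of $\mathcal{A}$ as series of Laurent monomials in the
$x_j$. Degree means total degree in the $x_j$, and $\CT$ denotes the constant
term. A form of level $j$ is invertible in $\mathcal{A}$: one expands its
inverse in powers of the $x_i/x_j$ with $i<j$. Let $v_2$ be the $2$-adic
valuation.

\begin{Lemma}\label{period}
Let $a,k\ge1$, $m_0=a2^k$ and $m_1=(a+1)2^k$. There is a monomial $x^\beta$ of
degree $Dm_1$, divisible by $x_1\cdots x_r\,t^{Dm_0}$, such that
\[v_2\bigl(\CT(x^\beta/e^{m_1})\bigr)\le r\log_2(aD).\]
\end{Lemma}

The key is identity \eqref{identity} below. It is a version of the twisted
period relations \cite{CM}, and our proof borrows the weight factors of
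\cite{BA}.

\begin{proof}
Set $t=1$, so that the members of $\mathcal{L}$ become affine functions of
$x=(x_1,\dots,x_r)$. This does not change constant terms of homogeneous
functions of degree $0$. Take new variables $y=(y_1,\dots,y_r)$, and form the
exterior algebra on $\theta_1,\xi_1,\dots,\theta_r,\xi_r$ over
$\mathbb{Q}[x,y][e(x)^{-1}]$. Define an odd derivation $\nabla$ by
\[\nabla\phi=\sum_j(\partial_{x_j}\phi+\partial_{y_j}\phi)\,\xi_j,\qquad
\nabla\theta_j=y_j-x_j,\qquad\nabla\xi_j=0,\]
where $\phi$ is any scalar. Then $\nabla^2=0$. For $\ell\in\mathcal{L}$, let
$\theta_\ell$ and $\xi_\ell$ be the linear part of $\ell$ evaluated at $\theta$
and $\xi$. Put $\alpha_\ell=\theta_\ell/\ell(x)$, so that
\[1+\nabla\alpha_\ell=\frac{\ell(y)}{\ell(x)}
+\frac{\theta_\ell\xi_\ell}{\ell(x)^2}.\]
For a family $\nu=(\nu_\ell)$ of nonnegative integers, let
$G_\nu=\prod_\ell(1+\nabla\alpha_\ell)^{\nu_\ell}$. Let $G_\nu^{\mathrm{top}}$
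be the coefficient of $\theta_1\xi_1\cdots\theta_r\xi_r$ in $G_\nu$, and put
\[J(\nu)=\CT\Bigl(x_1\cdots x_r\int_{[0,1]^r}G_\nu^{\mathrm{top}}\,dy\Bigr).\]

Let $\nu^0$ take the value $2$ on one copy of each $x_j$ and of each $1-x_j$,
and the value $0$ elsewhere. Then $J(\nu^0)$ is the $r$th power of
\[\CT\Bigl(x\int_0^1\frac{y^2(1-y)^2}{x^2(1-x)^2}
\Bigl(\frac2{xy}+\frac2{(1-x)(1-y)}\Bigr)dy\Bigr)
=\frac16\CT\frac1{x^2(1-x)^3}=1 .\]
Suppose that $\nu\ge\nu^0$. Raising $\nu_\ell$ by one changes $G_\nu$ by
$\nabla(\alpha_\ell G_\nu)$. It therefore changes $G_\nu^{\mathrm{top}}$ by
$\sum_j(\partial_{x_j}+\partial_{y_j})\phi_j$, where the $\phi_j$ are, up to
sign, coefficients of $\alpha_\ell G_\nu$. Each $\phi_j$ is divisible by
$y_j(1-y_j)$, so the $y$-derivatives integrate to zero. The $x$-derivatives
have no term in $(x_1\cdots x_r)^{-1}$. Hence $J(\nu)=1$ for all
$\nu\ge\nu^0$.

Now take every $\nu_\ell$ equal to $m_0$. Expanding $G_\nu$ gives
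\begin{equation}\label{identity}
1=\sum_B(\det B)^2\,
\CT\Bigl(\frac{x_1\cdots x_r}{e(x)^{m_0}\ell_B(x)}\Bigr)\cdot
m_0^r\int_{[0,1]^r}\frac{e(y)^{m_0}}{\ell_B(y)}\,dy .
\end{equation}
Here $B$ runs over the $r$-element sublists of $\mathcal{L}$, $\ell_B$ is the
product of the members of $B$, and $\det B\in\Z$ is the determinant of their
linear parts.

The integrand is an integer polynomial of degree less than $Dm_0$. So the
integral has valuation at least $-r\log_2(Dm_0)$, while $v_2(m_0^r)\ge rk$.
For some $B$, the constant term in \eqref{identity} therefore has valuation at
most $r\log_2(aD)$. Restoring $t$, this is the constant term of
\[\frac{x_1\cdots x_r\,t^{Dm_0}\,(e^{2^k}/\ell_B)}{e^{m_1}}.\]
One of the monomials of the numerator is the required $x^\beta$.
\end{proof}

\subsection{Proof of Proposition \ref{BU}}
The ring $\mathcal{Z}=\Z_2[[x_1,\dots,x_\rho]]\subseteq\mathcal{A}$ surjects
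onto $\mathcal{D}$. Lift $\mathcal{P}\to\mathcal{D}$ to a continuous
homomorphism $\mathcal{P}\to\mathcal{Z}$ fixing the $x_j$. We keep the notation
$[\ell]$, $\hat e_j$, $\hat e$ for the images, and \eqref{leading} remains
true. By \eqref{two}, there is a unit $u\in\mathcal{Z}$ such that
$\delta=u\prod_{\chi\ne0}[\chi]$ maps to $2$. Since $\mathcal{Z}/(2-\delta)$ is
regular of dimension $\rho$, it equals $\mathcal{D}$.

By \eqref{leading}, each $\hat e_j$ is invertible in $\mathcal{A}$, and only
$x_j$ occurs with negative exponents in its inverse. The part of lowest degree
of $\hat e^{-1}$ is $e^{-1}$. Also, if $\delta_0=\prod_jx_j^{2^{j-1}}$, then
$\delta/\delta_0$ is a unit of $\Z_2[[s_1,\dots,s_\rho]]$.

For $\phi\in\mathcal{Z}$ define
\[\lambda(\phi)=\CT\frac{x_1\cdots x_\rho\,\phi}{\hat e^m},\qquad
\Lambda(\phi)=\sum_{j\ge0}2^{-j-1}\lambda(\phi\delta^j).\]
The sum is finite for reasons of degree. If $\hat e_j^m$ divides $\phi$, then
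$x_j$ has positive exponent in every term of the fraction, so
$\lambda(\phi)=0$. Furthermore $\Lambda((2-\delta)\phi)=\lambda(\phi)\in\Z_2$.
So $\Lambda$ is integral on the ideal
$(\hat e_1^m,\dots,\hat e_\rho^m,2-\delta)$, and Lemma \ref{member} gives
\begin{equation}\label{integral}
2^{\dim R}\Lambda(\phi)\in\Z_2\qquad
\text{whenever $t^{\lceil N/2\rceil}$ divides $\phi$.}
\end{equation}

Fix an integer $a_0\ge1$ and let $n$ be large. Choose $k$ with
$a_0+2\le m/2^k<2(a_0+2)$, and put $a=\lfloor m/2^k\rfloor-2$. In the notation
of Lemma \ref{period}, we have $m-m_1\ge2^k$ and $m_0\ge(1-3/a_0)m$. Put
\[\kappa=\CT(x^\beta/e^{m_1}),\qquad i=v_2(\kappa)+\dim R,\qquad q=2^{k-i}.\]
By Lemma \ref{period}, $i$ is bounded independently of $n$, whereas
$k\to\infty$. So we may assume that $q>2^\rho i$. Since $x_1\cdots x_r$ divides
$\hat e$, the element
\[\phi=\frac{x^\beta\,\hat e^{\,m-m_1}}{x_1\cdots x_\rho\,\delta_0^{\,i}}\]
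lies in $\mathcal{Z}$, and it is divisible by $t^{Dm_0-1-2^ri}$. We have
\[\lambda(\phi\delta^j)=\CT(\omega\,\delta^j\delta_0^{-i}),
\qquad\text{where }\omega=x^\beta\hat e^{-m_1}.\]
All terms of $\omega$ have degree at least $0$, and $\CT(\omega)=\kappa$. In
particular $\lambda(\phi\delta^j)=0$ for $j>i$.

Every $\psi\in\mathcal{A}$ satisfies
$\psi^{2^k}\equiv\psi(x_1^q,\dots,x_\rho^q)^{2^i}\pmod{2^{i+1}}$. Thus, modulo
$2^{i+1}$, all exponents in $\hat e^{-m_1}$ are divisible by $q$. The monomial
$x^{-\beta}$ occurs there with coefficient $\kappa\not\equiv0$, so all
exponents in $\omega$ are also divisible by $q$, modulo $2^{i+1}$.

On the other hand, in a term of $\delta^j\delta_0^{-i}$ of degree at most $0$,
every exponent has absolute value at most $i\deg\delta_0<q$. It follows that
\[\lambda(\phi\delta^j)\equiv\kappa\,\CT(\delta^j\delta_0^{-i})
\pmod{2^{i+1}}.\]
For $j=i$ the last constant term is a unit. Therefore
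$2^{i+1}\Lambda(\phi)=\sum_{j\le i}2^{i-j}\lambda(\phi\delta^j)$ has valuation
$v_2(\kappa)$, and $2^{\dim R}\Lambda(\phi)$ has valuation $-1$. By
\eqref{integral},
\[\lceil N/2\rceil\ge Dm_0-2^ri\ge(1-3/a_0)Dm-O(1).\]
Since $a_0$ was arbitrary, the proposition follows.\qed

\section{Smaller separating sets}

In this section we prove the upper bounds in Theorems \ref{dichotomy} and
\ref{bounds}. Splitting off $V^K$ costs $d_0n$ linear invariants, so we assume
that $V^K=0$. By Proposition \ref{weber} it suffices to show that a suitable
$\gamma_N$ vanishes. We do this by descent along flag manifolds, a method which
goes back to Quillen \cite{Quillen}; see also \cite{MNN}.

Let $\Phi$ be a compact semialgebraic $\tK$-stable subset of an orthogonal
representation. Write $\Phi^{*k}$ for its $k$-fold join, whose points are the
formal convex combinations $z=\sum_{i=1}^kt_iz_i$. Let $a\le c$ be a
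nonnegative integer such that
\begin{equation}\label{hyp}
\dim W^{\tK_z}\ge a\qquad\text{for all }z\in\Phi .
\end{equation}

\begin{Lemma}\label{section}
There is an integer $C\ge1$, independent of $n$ and $k$, such that $N\sigma$
has a nowhere zero section on $(U\times\Phi^{*k})/\tK$ whenever
$N\ge(2d-a)n+Ck$.
\end{Lemma}

\begin{proof}
Each orbit in $\Phi$ is an equivariant semialgebraic retract of a
neighbourhood. By \eqref{hyp}, we can therefore cover $\Phi$ by invariant
semialgebraic open sets $O_1,\dots,O_l$, each with an equivariant semialgebraic
map $(v_1,\dots,v_a)$ to the space of orthonormal $a$-frames in $W$.

Let $\Omega\subseteq W^n\times\Phi^{*k}$ be the open set of points whose
stabiliser lies in $K\times K$. It contains $U\times\Phi^{*k}$, and $\sigma$
defines a line bundle on $\Omega/\tK$. Cover $\Omega$ by the $kl$ open sets
$\{(w,z):t_i>0,\ z_i\in O_j\}$.

On such a set, the stabiliser of $z$ fixes $v_1(z_i),\dots,v_a(z_i)$. Adding
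multiples of these vectors to the $n$ entries of $w$ does not change the
stabiliser of $(w,z)$. Hence the quotient by $\tK$ of any intersection of sets
of the cover is the product of $\R^{an}$ with a semialgebraic set of dimension
at most $(2d-a)n+k(\dim\Phi+1)$.

Put $C=\dim\Phi+1+l$. By the Mayer--Vietoris spectral sequence, the cohomology
of $\Omega/\tK$ with any local coefficients vanishes in degrees at least
$(2d-a)n+Ck$. The obstructions to a nowhere zero section of $N\sigma$ lie in
degrees at least $N$.
\end{proof}

Let $U'\subseteq U$ be the closed set of points with nontrivial stabiliser. By
the definition of $c$, we have $\dim U'\le(2d-c)n+\dim K$. Let $\widetilde\Phi$
be the cofibre of $\Phi_+\to S^0$, and consider the homotopy orbit spectra
\[\mathcal{C}_j=\bigl((U/U')\wedge S^{-N\sigma}\wedge
\widetilde\Phi^{\wedge j}\bigr)_{h\tK}.\]
The map $S^0\to\widetilde\Phi$ induces maps
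$\mathcal{C}_0\to\mathcal{C}_1\to\cdots$. Since $\tK$ acts freely on
$U\setminus U'$, the spectrum $\mathcal{C}_0$ is the Thom spectrum of
$-N\sigma$ over the pair $(Q,U'/\tK)$. For large $n$ it is a finite spectrum of
dimension at most $2dn-N$.

\begin{Lemma}\label{lift}
After increasing $C$, the following holds. If $k\ge1$ and $N\ge(2d-a)n+Ck$,
then $\gamma_N$ lies in the image of
$\pi^0(\mathcal{C}_k)\to\pi^0(\mathcal{C}_0)\to\pi^0(Q^{-N\sigma})$.
\end{Lemma}

\begin{proof}
The fibre $\mathcal{F}$ of $\mathcal{C}_0\to\mathcal{C}_k$ is the Thom spectrum
of $-N\sigma$ over the pair $(U\times\Phi^{*k},U'\times\Phi^{*k})/\tK$.
Increase $C$ so that $\dim(U'\times\Phi^{*k})\le N-2$. Then the maps
\[\pi^0(\mathcal{C}_0)\to\pi^0(Q^{-N\sigma}),\qquad
\pi^0(\mathcal{F})\to\pi^0\bigl(((U\times\Phi^{*k})/\tK)^{-N\sigma}\bigr)\]
are bijective. So $\gamma_N$ lifts to $\pi^0(\mathcal{C}_0)$, and the lift
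vanishes on $\mathcal{F}$ by Lemma \ref{section}.
\end{proof}

The next lemma will be used to verify \eqref{hyp}.

\begin{Lemma}\label{fixed}
If $B\subseteq\tK$ is a finite abelian $2$-group, then $\dim W^B\ge\dab$. If
$B$ is elementary abelian, then $\dim W^B\ge\del$.
\end{Lemma}

\begin{proof}
Let $B_0=B\cap(K\times K)$, and let $B_1\subseteq K$ be its first projection.
The map $v\mapsto\sum_{g\in B/B_0}g(v,0)$ embeds $V^{B_1}$ in $W^B$.
\end{proof}

We shall also use a standard lifting principle. Let $H$ be a ring spectrum, and
let $I$ be the fibre of the unit $\mathbb{S}\to H$. Suppose that each of $k$
composable maps of spectra induces zero in $(H\wedge Y)$-cohomology for every
spectrum $Y$. Then any stable cohomotopy class pulled back along the composite
lifts to $I^{\wedge k}$; that is, it has $H$-Adams filtration at least $k$.
This follows by induction, because the cofibre of
$I^{\wedge(j+1)}\to I^{\wedge j}$ is $H\wedge I^{\wedge j}$.

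Finally, we need the following consequence of the nilpotence theorem
\cite{DHS}, due to Hopkins and Smith. See \cite[\S3]{Mathew} and
\cite[Appendix B]{BHS}.

\begin{prop}[Hopkins--Smith]\label{HS}
There is a function $k(s)=o(s)$ with the following property. If $Y$ is a
connective $2$-local spectrum, then every element of $\pi_sY$ of
Adams--Novikov filtration at least $k(s)$ is zero.
\end{prop}

\begin{proof}[Proof of the upper bound in Theorem \ref{bounds}]
Let $T$ now be a maximal torus of $\tK$, and let $P$ be the preimage in its
normaliser of a Sylow $2$-subgroup of the Weyl group. The Euler characteristic
of $\tK/P$ is odd. Take $\Phi=F_\C\times\tK/P$, where $F_\C$ is the manifold of
complete flags in $W\otimes\C$.

The stabiliser $B$ of a point of $\Phi$ is abelian, since $W$ is faithful.
After conjugation it lies in $P$. Let $T'$ be the identity component of the
centraliser $T^B$ of $B$ in $T$. As $B$ acts on $T$ through a $2$-group, the
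norm map shows that $T^B/T'$ is a $2$-group. So $BT'$ is a compact abelian
group whose component group is a $2$-group, and its elements of $2$-power order
are dense. Hence $W^{BT'}$ is the fixed space of a finite abelian $2$-group. By
Lemma \ref{fixed}, condition \eqref{hyp} holds with $a=\min\{\dab,c\}$.

Pullback along a bundle with fibre $\Phi$ and structure group $\tK$ is
injective in $(MU_{(2)}\wedge Y)$-cohomology, also for Thom spectra over pairs.
For the factor $F_\C$ this is the Leray--Hirsch theorem. For $\tK/P$ it follows
from the transfer \cite{BG}. The fibre of $\mathcal{C}_j\to\mathcal{C}_{j+1}$
maps to $\mathcal{C}_j$ by such a bundle projection. So
$\mathcal{C}_j\to\mathcal{C}_{j+1}$ is zero in these cohomology theories.

Take $k=\max\{1,k(2dn)\}$ and $N=\lceil(2d-b)n\rceil+Ck$. Since $b\le a$,
Lemma \ref{lift} shows that $\gamma_N$ comes from an element of
$\pi^0(\mathcal{C}_0)$ whose $2$-localisation has Adams--Novikov filtration at
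least $k$. Apply Proposition \ref{HS} to the $2dn$-fold suspension of the dual
of $\mathcal{C}_0$, which is connective. It shows that $\gamma_N$ vanishes
$2$-locally. As $\gamma_N$ is killed by a power of $2$, it is zero. Since
$b\le d/2$, Proposition \ref{weber} gives
$\eps(V^n/K)\le N+1=(2d-b)n+o(n)$.
\end{proof}

\begin{proof}[Proof of the second half of Theorem \ref{dichotomy}]
We have $\del\ge1$. Let $\Phi$ be the manifold of complete real flags in $W$.
Its stabilisers are elementary abelian $2$-groups, so \eqref{hyp} holds with
$a=1$. Put
\[k=\lfloor n/(C+3)\rfloor+1,\qquad N=(2d-1)n+Ck .\]
For $0\le j\le k$, define $\mathcal{C}'_j$ in the same way as $\mathcal{C}_j$,
with $N+2(k-j)$ in place of $N$. The maps $S^0\to S^{2\sigma}$ and
$S^0\to\widetilde\Phi$, applied in this order, give a map
$\mathcal{C}'_j\to\mathcal{C}'_{j+1}$.

We claim that this map is zero in $(H\Z\wedge Y)$-cohomology. The second step
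is zero in $(H\F_2\wedge Y)$-cohomology, by the Leray--Hirsch theorem for real
flag bundles. Its image in $(H\Z\wedge Y)$-cohomology therefore consists of
multiples of $2$. The first step is multiplication by the integral Euler class
of $2\sigma$, which is killed by $2$. This proves the claim.

By Lemma \ref{lift} and the lifting principle, $\gamma_{N+2k}$ comes from a map
$\mathcal{C}'_0\to I^{\wedge k}$, where $I$ is the fibre of
$\mathbb{S}\to H\Z$. The target has no homotopy below degree $k$. The source
has dimension at most
\[2dn-N-2k=n-(C+2)k<k.\]
Hence $\gamma_{N+2k}=0$. Since $N+2k=2dn-n/(C+3)+O(1)$, Proposition
\ref{weber} applies for large $n$, and any $\eta<1/(C+3)$ will do.
\end{proof}

\section{Matrix invariants and semi-invariants}

The group $K=\mathrm{PU}(p)$ acts faithfully on $V=\mathcal{H}_p$, with $d=p^2$
and $d_0=1$. The commutant of a nonscalar unitary matrix has dimension at most
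$(p-1)^2+1$, so $c\ge2(p-1)$.

\begin{Lemma}\label{pauli}
For this action, $\dab=\del=\odd(p)$.
\end{Lemma}

\begin{proof}
Let $B\subseteq K$ be a finite abelian $2$-group. The irreducible projective
representations of $B$ with a given cocycle all have the same dimension, which
is a power of $2$. So $\C^p$ is an orthogonal sum of at least $\odd(p)$ of
them. The projections onto the summands are independent elements of $V^B$.

Conversely, write $\C^p=\C^2\otimes\dots\otimes\C^2\otimes\C^{\odd(p)}$. Let
$E\subseteq K$ be generated by
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ on each factor
$\C^2$, together with the diagonal sign matrices on the last factor. Then $E$
is an elementary abelian $2$-group, and $V^E$ consists of the real diagonal
matrices on the last factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unitary}]
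We have $\odd(p)-1\le p-1\le\min\{c,\frac12(p^2-1)\}$. By Lemma \ref{pauli},
$b=\odd(p)-1$, and both sides of Theorem \ref{bounds} have leading coefficient
$2p^2-\odd(p)$. The second assertion follows because
$\M_p^n\cong\mathcal{H}_p^{2n}$ as real representations of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gl}]
By \eqref{KN}, $X_{p,n}$ is a subspace of $\M_p^n/\mathrm{U}(p)$. So the upper
bound follows from Theorem \ref{unitary}.

Suppose that $p$ is a power of $2$. The group $E$ of Lemma \ref{pauli} then
fixes only the scalar matrices, and so does any maximal elementary abelian
$2$-subgroup containing it. In particular $\mathfrak{k}^E=0$. Apply Corollary
\ref{reduce} and Proposition \ref{BU} to $V=\M_p$, for which $D=4p^2-2$. We
obtain
\begin{equation}\label{power}
\tfrac12\eps(X_{p,n})\ge(2p^2-1)n-o(n).
\end{equation}
This also holds, trivially, for $p=1$.

For general $p$, put $l=\lfloor p/q\rfloor$ and fix matrices $Y,Z$ whose
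nonempty words span $\M_l$. Given $l^2(n-2)$ matrices in $\M_q$, arrange them
as the blocks of $n-2$ elements of $\M_q\otimes\M_l$. Append $1\otimes Y$ and
$1\otimes Z$, and pad all $n$ matrices with zeros to size $p$. The trace of any
nonempty word in the blocks is a fixed linear combination of traces of words in
the new tuple. We thus have a continuous injection
$X_{q,\,l^2(n-2)}\to X_{p,n}$, and the lower bound follows from \eqref{power}.

Finally, let $q$ be the least power of $2$ with $q\ge p^{1/3}$. Then $q\le p$,
and
\[(2q^2-1)l^2\ge2(p-q)^2-p^2/q^2\ge2p^2-9p^{4/3}.\qedhere\]
\end{proof}

The same argument applies to the left-right action on $2\times2$ matrices.

\begin{cor}
We have
$\frac12\eps\bigl(\M_2^n\git(\SL_2(\C)\times\SL_2(\C))\bigr)=8n+o(n)$.
\end{cor}

\begin{proof}
The group acts on $\M_2\cong\C^4$ through $\mathrm{SO}_4(\C)$. The diagonal
sign matrices form a maximal elementary abelian $2$-subgroup of
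$\mathrm{SO}(4)$. It has no nonzero fixed vector in $\C^4$ or in
$\mathfrak{so}(4)$. Corollary \ref{reduce} and Proposition \ref{BU} give the
lower bound. For $n\ge3$ the quotient has dimension $4n-6$, so $8n-11$
polynomial invariants suffice \cite{KK}.
\end{proof}

\end{document}
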